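\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defi}[equation]{Definition}

\def\CV{{\mathcal{V}}}
\def\bF{{\mathbb F}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\HHH{\operatorname{H}\nolimits}
\def\wHH{{\widehat{\HHH}}}
\def\Ext{\operatorname{Ext}\nolimits}
\def\wExt{\widehat{\Ext}}
\def\Hom{\operatorname{Hom}\nolimits}
\def\End{\operatorname{End}\nolimits}
\def\Aut{\operatorname{Aut}\nolimits}
\def\Out{\operatorname{Out}\nolimits}
\def\Ind{\operatorname{Ind}\nolimits}
\def\res{\operatorname{res}\nolimits}
\def\Tr{\operatorname{Tr}\nolimits}
\def\Br{\operatorname{Br}\nolimits}

\title[Cohomology of Simple Modules]
{A Reduction Theorem for the Cohomology of Simple Modules in the Principal Block}
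\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group and $k$ an algebraically closed field of
characteristic $p>0$. The Linnell--Stammbach conjecture asserts that
every simple module in the principal block of $kG$ has nonzero
cohomology. We reduce the conjecture to a condition on the almost simple
groups attached to the components of $G/O_{p'}(G)$. Outside an explicit
list of groups of Lie type, the condition is just the conjecture itself
for an almost simple group whose socle has index prime to $p$. As an
application, we prove the conjecture for $p=2$ whenever the simple
quotients of the components have abelian or dihedral Sylow
$2$-subgroups.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite group and $k$ an algebraically closed field of
characteristic $p>0$. A simple $kG$-module $S$ with $\HHH^*(G,S)\neq 0$
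lies in the principal block. The converse is a long-standing problem,
which we call the Linnell--Stammbach conjecture. It says that every
indecomposable projective module in the principal block occurs in the
minimal projective resolution of $k$. Work of Linnell and Stammbach
\cite{L, LS} established it for $p$-solvable groups and for
$p$-constrained groups. A weak form for all groups is given in
\cite{LXZ}. Benson, Carlson and Robinson \cite{BCR} and Benson \cite{B}
showed that the principal block can contain nonprojective modules with
no cohomology, and that such modules are governed by the centralizers of
$p$-elements that are not $p$-nilpotent. So a proof of the conjecture
has to use the simplicity of the module.

In this paper we reduce the conjecture to a question about almost simple
groups. The $p$-constrained groups are those for which $G/O_{p'}(G)$ has
no components. In general, each component gives a simple group $L$ and a
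group $X$, with $L\leq X\leq\Aut(L)$, induced by its normalizer. The
main result, Theorem \ref{thm:main}, is that the conjecture holds for
$G$ provided that each $X$ satisfies the condition in Definition
\ref{def:controlled}. Nothing is assumed about the other composition
factors of $G$. When $X/L$ is $p$-nilpotent, the condition is equivalent
to the conjecture for $O^p(X)$. The quotient $X/L$ is always
$p$-nilpotent unless $L$ is on a short list. For $p=2$ the list consists
of the groups $P\Omega_8^+(q)$ with $q$ odd. For $p\geq 5$ it consists
of the linear and unitary groups that have an outer diagonal
automorphism of order $p$.

We do not prove the conjecture for all almost simple groups, so it
remains open in general. For the groups on the list, we also do not know
whether the condition follows from the conjecture.

The proof works with the support of $\HHH^*(G,M)$ as a module over the
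cohomology ring. Whether a point belongs to the support depends only on
the stabilizer of the point. This is a form of the reduction to
centralizers in \cite{B}. The support is a cone, so the coordinates of a
point in the different components can be rescaled until no element that
permutes the components nontrivially fixes the point. Normal
$p$-subgroups are removed by an induction through central subgroups of
order $p$. A similar induction appears in the work of Okuyama \cite{O}
and Hida \cite{H} on trivial source modules.

In Section \ref{sec:duality} we use Tate duality to rule out certain
periodic simple modules. The paper ends with examples, which include all
groups with abelian Sylow $2$-subgroups.

\section{Notation and definitions} \label{sec:notation}
All groups are finite, all modules are finitely generated, and $k$ is
algebraically closed of characteristic $p$. Let $b_0(G)$ be the
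principal block idempotent of $kG$ and let $B_0(G)=kGb_0(G)$. We say
that \emph{the conjecture holds for $G$} if $\HHH^*(G,S)\neq 0$ for
every simple $B_0(G)$-module $S$. General references are \cite{Bbook}
for varieties and \cite{NT} for blocks.

Let $R_G$ be the even degree part of $\HHH^*(G,k)$ if $p$ is odd, and
all of $\HHH^*(G,k)$ if $p=2$. Let $V_G$ be its maximal ideal spectrum.
For any module $M$, $\HHH^*(G,M)$ is finitely generated over $R_G$. If
$E$ is an elementary abelian $p$-group, then $V_E=E\otimes_{\bF_p}k$.
Let $V_E^+$ be the set of points of $V_E$ that are not in $V_F$ for any
proper subgroup $F$ of $E$. Put
\[
\CV(G) \ = \ \coprod_{E} V_E^+,
\]
where $E$ runs through all elementary abelian $p$-subgroups of $G$,
including the trivial one. For $x\in V_E^+$ we write $E(x)=E$. If
$H\leq G$, then $\CV(H)\subseteq\CV(G)$. Also,
$\CV(G_1\times G_2)=\CV(G_1)\times\CV(G_2)$.

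The group $G$ acts on $\CV(G)$ by conjugation. Quillen's stratification
theorem \cite{Q} says that the natural map $\CV(G)/G\to V_G$ is a
bijection. The fixed space on $V_E$ of an automorphism of $E$ is defined
over $\bF_p$. Hence the stabilizer of a point $x$ is
\[
G_x \ = \ C_G(E(x)).
\]

For a nonzero point $x$, we write $x\in\CV(M)$ if the image of $x$ in
$V_G$ lies in the support variety of $M$. By the theorem of Avrunin and
Scott, this depends only on the restriction of $M$ to $E(x)$, so the
group need not be mentioned. The next set does depend on the group.

\begin{defi}
Let $\Sigma(G,M)$ be the set of all $x\in\CV(G)$ whose image in $V_G$
lies in the support of the $R_G$-module $\HHH^*(G,M)$.
\end{defi}

The set $\Sigma(G,M)$ is stable under $G$ and under scalar
multiplication. It is nonempty if and only if $\HHH^*(G,M)\neq 0$. Its
nonzero points lie in $\CV(M)$. If $G$ is a $p$-group, then they are
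exactly the points of $\CV(M)$, because $k$ is the only simple module.

We use three standard facts about principal blocks. If $N$ is normal in
$G$, then $b_0(G)b_0(N)=b_0(G)$. The $B_0(G)$-modules are the inflations
of the $B_0(G/O_{p'}(G))$-modules. If $Z$ is a central $p$-subgroup,
then $B_0(G)$ and $B_0(G/Z)$ have the same simple modules.

\section{The support of the cohomology}
In this section we compare the sets $\Sigma(G,M)$ for a group and its
subgroups. The first statement is the basic one. Compare \cite{B}.

\begin{prop} \label{prop:local}
Suppose that $x\in\CV(G)$ and $G_x\leq H\leq G$. For any $kG$-module
$M$, we have that $x\in\Sigma(G,M)$ if and only if $x\in\Sigma(H,M)$.
\end{prop}

\begin{proof}
Let $E=E(x)$ and $C=G_x$. Since $H_x=C$, it is enough to treat the case
that $H=C$. Let $\fm\subseteq R_G$ and $\fn\subseteq R_C$ be the maximal
ideals determined by $x$. We show that restriction induces an
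isomorphism of completions
\begin{equation} \label{eq:completion}
\HHH^*(G,M)^{\wedge}_{\fm} \longrightarrow \HHH^*(C,M)^{\wedge}_{\fn}.
\end{equation}
Completion is exact on finitely generated modules. So the class of
modules for which \eqref{eq:completion} is an isomorphism is closed
under extensions and direct summands. By \cite{CQ}, every $kG$-module is
a direct summand of a module that is filtered by modules induced from
elementary abelian $p$-subgroups. A module induced from such a subgroup
$A$ is filtered by copies of $k[G/A]$. Thus we may assume that
$M=k[G/A]$.

In this case the source of \eqref{eq:completion} is the product of the
completions $\HHH^*(A,k)^\wedge_y$, taken over the points $y\in V_A$
that are $G$-conjugate to $x$. By the Mackey formula, the target is
\[
\bigoplus_{CgA} \HHH^*(C\cap gAg^{-1},k)^{\wedge}_{\fn},
\]
and the map is given by conjugation and restriction. The only
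$C$-conjugate of $x$ is $x$ itself. So the summand indexed by $g$ is
zero unless $E\leq gAg^{-1}$. If $E\leq gAg^{-1}$, then
$gAg^{-1}\leq C$ and $CgA=Cg$, and conjugation identifies the summand
with $\HHH^*(A,k)^\wedge_{g^{-1}x}$. Because $C$ is the stabilizer of
$x$, the rule $Cg\mapsto g^{-1}x$ is a bijection from these cosets to
the $G$-conjugates of $x$ in $V_A$. Hence \eqref{eq:completion} is an
isomorphism.
\end{proof}

\begin{lemma} \label{lem:pindex}
Suppose that $N$ is a normal subgroup of $G$ and that $G/N$ is a
$p$-group. Then $\Sigma(N,M)\subseteq\Sigma(G,M)$ for any $kG$-module
$M$.
\end{lemma}

\begin{proof}
As $R_G$-modules, $\HHH^*(N,M)\cong\HHH^*(G,k[G/N]\otimes M)$. The
module $k[G/N]\otimes M$ is filtered by copies of $M$. So if
$\HHH^*(G,M)$ vanishes on localization at a maximal ideal of $R_G$, then
so does $\HHH^*(N,M)$.
\end{proof}

Next we bring in the blocks. Let $\Br_E$ denote the Brauer homomorphism.
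Brauer's third main theorem gives $\Br_E(b_0(G))=b_0(C_G(E))$.
Consequently, $\Br_E(b)\,b_0(C_G(E))=0$ for every other block idempotent
$b$ of $kG$.

\begin{lemma} \label{lem:nagao}
Suppose that $b$ is a block idempotent of $kG$ and that $M=bM$. Let
$x\in\CV(G)$ be nonzero and let $E=E(x)$. Then
$x\notin\CV((1-\Br_E(b))M)$.
\end{lemma}

\begin{proof}
By Nagao's theorem, no indecomposable summand of the $kC_G(E)$-module
$(1-\Br_E(b))M$ has a vertex that contains $E$. The variety of a module
with vertex $Q$ lies in the union of the conjugates of $\CV(Q)$. The
lemma follows because $E$ is central in $C_G(E)$.
\end{proof}

The following criterion for nonvanishing is essentially contained in
\cite{BCR, B}.

\begin{prop} \label{prop:nilpotent}
Let $M$ be a $B_0(G)$-module and let $x\in\CV(M)$ be a nonzero point.
If $G_x$ is $p$-nilpotent, then $x\in\Sigma(G,M)$.
\end{prop}

\begin{proof}
Let $C=G_x$. By Lemma \ref{lem:nagao}, $x\in\CV(b_0(C)M)$. The module
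$b_0(C)M$ is inflated from the $p$-group $C/O_{p'}(C)$. Therefore
$x\in\Sigma(C,b_0(C)M)\subseteq\Sigma(C,M)$. Now apply Proposition
\ref{prop:local}.
\end{proof}

\begin{lemma} \label{lem:nonzero}
Suppose that $p$ divides $|G|$ and that $S$ is a simple module with
$\HHH^*(G,S)\neq 0$. Then $\Sigma(G,S)$ contains a nonzero point.
\end{lemma}

\begin{proof}
This is clear if $S=k$. Otherwise $\HHH^n(G,S)\neq 0$ for some $n>0$. It
is proved in \cite{BCR} that if the Tate cohomology of a module vanishes
in all large degrees, then it vanishes in every degree. So $\HHH^*(G,S)$
has infinite dimension, and its support has positive dimension.
\end{proof}

\section{Normal $p$-subgroups}
Here we show how to remove a normal $p$-subgroup that acts trivially.
The module need not be simple. The second half of the next proof is the
argument of Broto and Henn \cite{BH} for Duflot's theorem on depth.

\begin{lemma} \label{lem:central}
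Let $Z$ be a central subgroup of order $p$ in $G$ that acts trivially on
$M$. If $\HHH^*(G/Z,M)\neq 0$, then $V_Z\subseteq\Sigma(G,M)$.
\end{lemma}

\begin{proof}
The spectral sequence of the extension has
$E_2^{i,j}=\HHH^i(G/Z,M)\otimes\HHH^j(Z,k)$. If $i$ is the index of the
first nonzero column, then $E_2^{i,0}$ survives. So $\HHH^*(G,M)\neq 0$.

Because $Z$ acts trivially on $M$, the multiplication
$\mu:Z\times G\to G$ induces a map
\[
\mu^*:\HHH^*(G,M)\longrightarrow\HHH^*(Z,k)\otimes\HHH^*(G,M).
\]
It is injective, since it is split by restriction to $1\times G$.
Suppose that $\zeta\in R_G$ is homogeneous and does not vanish on $V_Z$.
Then $\res_Z(\zeta)$ is not a zero divisor in $\HHH^*(Z,k)$. Moreover,
$\mu^*(\zeta)$ is the sum of $\res_Z(\zeta)\otimes 1$ and terms that
have positive degree in the second factor. Looking at the terms of least
degree in the second factor, we see that $\mu^*(\zeta)$ acts injectively
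on the target of $\mu^*$. Hence $\zeta$ acts injectively on
$\HHH^*(G,M)$. It follows that every element of the annihilator of
$\HHH^*(G,M)$ vanishes on $V_Z$.
\end{proof}

\begin{thm} \label{thm:normal}
Suppose that $Q$ is a normal $p$-subgroup of $G$ that acts trivially on
the $kG$-module $M$. Then $\HHH^*(G,M)\neq 0$ if and only if
$\HHH^*(QC_G(Q)/Q,M)\neq 0$.
\end{thm}

\begin{proof}
Let $N=QC_G(Q)$. This is a normal subgroup of $G$, and it acts trivially
on $\HHH^*(Q,k)$. If $\HHH^*(N/Q,M)=0$, then the spectral sequences for
$Q\leq N$ and for $N\leq G$ show in turn that $\HHH^*(N,M)=0$ and
$\HHH^*(G,M)=0$.

Now suppose that $\HHH^*(N/Q,M)\neq 0$. We use induction on $|Q|$. There
is nothing to prove if $Q=1$. Otherwise choose $Z\leq Z(Q)$ of order
$p$, and let
\[
C=C_G(Z), \qquad D=\{g\in C \mid [g,Q]\subseteq Z\}.
\]
Thus $D/Z$ is the centralizer of $Q/Z$ in $C/Z$. Commutation defines a
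homomorphism $D\to\Hom(Q,Z)$ with kernel $C_G(Q)$. So $N/Q$ is normal of
$p$-power index in $QD/Q$, and $\HHH^*(QD/Q,M)\neq 0$ by Lemma
\ref{lem:pindex}. The induction hypothesis, applied to the normal
subgroup $Q/Z$ of $C/Z$, gives $\HHH^*(C/Z,M)\neq 0$. Let $x$ be a
nonzero point of $V_Z$. By Lemma \ref{lem:central}, $x\in\Sigma(C,M)$.
Since $C=G_x$, Proposition \ref{prop:local} shows that
$x\in\Sigma(G,M)$.
\end{proof}

The case that $C_G(Q)\leq Q$ recovers the theorem of Linnell and
Stammbach on $p$-constrained groups.

\section{The reduction}
In this section we prove the main theorem. We begin with the condition
on almost simple groups.

\begin{defi} \label{def:controlled}
Let $L$ be a nonabelian simple group of order divisible by $p$, and let
$L\leq X\leq\Aut(L)$. A simple $B_0(L)$-module $U$ is \emph{controlled
in $X$} if there is a subgroup $W$, with $L\leq W\leq X$, that has the
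following properties, where $Y=O^p(W)$.
\begin{enumerate}
\item The group $W/L$ is $p$-nilpotent.
\item For every simple $B_0(Y)$-module $T$ whose restriction to $L$
contains $U$, there is a nonzero $x\in\Sigma(Y,T)$ with $X_x\leq W$.
\end{enumerate}
We say that $X$ is \emph{controlled} if every simple $B_0(L)$-module is
controlled in $X$.
\end{defi}

Note that $Y/L$ is the normal $p$-complement of $W/L$, so that
$\CV(Y)=\CV(L)$. There are two natural choices for $W$.

\begin{prop} \label{prop:criteria}
Let $L$ and $X$ be as in the definition.
\begin{enumerate}
\item[(a)] Suppose that $X/L$ is $p$-nilpotent. If the conjecture holds
for $O^p(X)$, then $X$ is controlled.
\item[(b)] Suppose that $U$ is a simple $B_0(L)$-module and that $X_x$
is $p$-nilpotent for some nonzero $x\in\CV(U)$. Then $U$ is controlled
in $X$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), take $W=X$ and use Lemma \ref{lem:nonzero}. For (b), take
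$W=X_xL$. If $T$ is as in the definition, then $x\in\CV(T)$ and $Y_x$ is
$p$-nilpotent. So $x\in\Sigma(Y,T)$ by Proposition \ref{prop:nilpotent}.
\end{proof}

We need one more fact about principal blocks.

\begin{lemma} \label{lem:induce}
Suppose that $N\leq G$ contains a Sylow $p$-subgroup $P$ of $G$. If $T$
is a nonzero $B_0(N)$-module, then $b_0(G)\Ind_N^G T\neq 0$.
\end{lemma}

\begin{proof}
Let $c\in Z(kN)$ be the part of $b_0(G)$ that is supported on $N$.
Include $T$ in $\Ind_N^G T$, multiply by $b_0(G)$, and project back to
$T$. The composition is multiplication by $c$. The center of $B_0(N)$ is
local, so it is enough to show that the augmentation of $c$ is not zero.
Since $c$ is fixed by $P$, it has the same augmentation as $\Br_P(c)$.
Write $C_G(P)=Z(P)\times O$, where $O$ is a $p'$-group. Then
$\Br_P(b_0(G))=|O|^{-1}\sum_{g\in O}g$. Hence the augmentation of
$\Br_P(c)$ is $|O\cap N|/|O|$, which is not zero.
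\end{proof}

Let $K_1,\dots,K_m$ be the components of $G/O_{p'}(G)$, that is, its
subnormal quasisimple subgroups. Let $L_i=K_i/Z(K_i)$, and let $X_i$ be
the image in $\Aut(L_i)$ of the normalizer of $K_i$. Each $L_i$ has
order divisible by $p$. We call $X_1,\dots,X_m$ the \emph{almost simple
groups attached to $G$}.

\begin{thm} \label{thm:main}
Suppose that every almost simple group attached to $G$ is controlled.
Then $\HHH^*(G,S)\neq 0$ for every simple module $S$ in the principal
block of $kG$.
\end{thm}

\begin{proof}
We may assume that $O_{p'}(G)=1$. Let $Q=O_p(G)$, so that the
generalized Fitting subgroup is $QK_1\cdots K_m$. The components lie in
$C_G(Q)$, and the centralizer of their product in $C_G(Q)$ is $Z(Q)$. An
automorphism of a perfect group that is trivial modulo the center is
trivial. Consequently, if
\[
H=C_G(Q)/Z(Q)\cong QC_G(Q)/Q \quad\text{and}\quad
L=L_1\times\dots\times L_m,
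\]
then $L\leq H\leq\Aut(L)$. An element of $H$ that normalizes every $L_i$
lies in $X_1\times\dots\times X_m$.

The group $Q$ acts trivially on $S$. By Clifford's theorem and the facts
in Section \ref{sec:notation}, $S$ is a direct sum of simple
$B_0(H)$-modules. So by Theorem \ref{thm:normal}, it is enough to prove
the conjecture for $H$. If $m=0$, then $H=1$ and we are done. From now
on, $m>0$ and $S$ is a simple $B_0(H)$-module.

Choose a simple summand $U=U_1\otimes\dots\otimes U_m$ of the
restriction of $S$ to $L$. Each $U_i$ is a $B_0(L_i)$-module. Let $W_i$
and $Y_i$ be the subgroups of $X_i$ given by Definition
\ref{def:controlled} for $U_i$. Inside $\Aut(L)$, put
\[
Y=Y_1\times\dots\times Y_m, \qquad
W=H\cap(W_1\times\dots\times W_m), \qquad N=H\cap Y.
\]
Then $N$ is normal of $p$-power index in $W$, and $Y/L$ is a $p'$-group.
In particular, a module for $N$ or for $Y$ is semisimple if its
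restriction to $L$ is semisimple.

Call a point $x=(x_1,\dots,x_m)\in\CV(L)$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $x_i\neq 0$ and $(X_i)_{x_i}\leq W_i$ for all $i$, and
\item[(ii)] for $i\neq j$, no isomorphism $L_i\to L_j$ takes $x_i$ to
$x_j$.
\end{enumerate}
The set of admissible points is stable under $Y$. There are only
finitely many isomorphisms $L_i\to L_j$, and $k$ is infinite. So any
point that satisfies (i) can be made admissible by multiplying its
coordinates by suitable nonzero scalars. If $x$ is admissible, then
$H_x$ normalizes every $L_i$ by (ii), and hence $H_x\leq W$ by (i).

First we show that $\CV(U)$ contains an admissible point. The module
$\Ind_{L_i}^{Y_i}U_i$ is semisimple. By Lemma \ref{lem:induce}, it has a
simple summand in $B_0(Y_i)$, and the restriction of this summand to
$L_i$ contains $U_i$. By Definition \ref{def:controlled}, the variety of
the summand contains a point $x_i$ that satisfies (i). That variety is
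the union of the $Y_i$-conjugates of $\CV(U_i)$. After conjugating and
rescaling, we obtain an admissible point $x\in\CV(U)$.

Let $T$ be a simple summand of the restriction of $S$ to $N$ such that
the restriction of $T$ to $L$ contains $U$. Then $x\in\CV(T)$. We claim
that $T$ lies in $B_0(N)$. Since $H_x\leq W$, the group $N_x$ is normal
in $H_x$. So if $e=b_0(N_x)$, then $(1-e)S$ is a direct summand of
$(1-b_0(H_x))S$. By Lemma \ref{lem:nagao}, $x\notin\CV((1-e)S)$, and
hence $x\in\CV(eT)$. Suppose that $T=bT$ for a block idempotent
$b\neq b_0(N)$. Then $e\Br_{E(x)}(b)=0$, so that $eT$ is a direct
summand of $(1-\Br_{E(x)}(b))T$. This contradicts Lemma \ref{lem:nagao}
and proves the claim.

By Lemma \ref{lem:induce}, the semisimple module $\Ind_N^Y T$ has a
simple summand $T_1\otimes\dots\otimes T_m$ with each $T_i$ in
$B_0(Y_i)$. By Frobenius reciprocity, the restriction of this summand to
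$N$ contains $T$. Thus the restriction of $T_i$ to $L_i$ contains $U_i$.
Using Definition \ref{def:controlled} again, and rescaling, we get an
admissible point $y=(y_1,\dots,y_m)$ with $y_i\in\Sigma(Y_i,T_i)$ for
all $i$. The K\"unneth formula shows that $y\in\Sigma(Y,\Ind_N^Y T)$.

Now $\HHH^*(Y,\Ind_N^Y T)\cong\HHH^*(N,T)$ as $R_Y$-modules, and $R_N$
is finite over $R_Y$. So the support of this module in $V_Y$ is the
image of its support in $V_N$. Therefore some $Y$-conjugate $y'$ of $y$
lies in $\Sigma(N,T)$. By Lemma \ref{lem:pindex},
\[
y'\in\Sigma(N,T)\subseteq\Sigma(N,S)\subseteq\Sigma(W,S).
\]
Finally, $y'$ is admissible, so $H_{y'}\leq W$. By Proposition
\ref{prop:local}, $y'\in\Sigma(H,S)$. Hence $\HHH^*(H,S)\neq 0$.
\end{proof}

The proof uses only that the normalizer of $L_i$ in $H$ acts through a
subgroup of $X_i$. With $m=1$, it shows that if $X$ is controlled, then
the conjecture holds for every group between $L$ and $X$. In particular,
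the converse of Proposition \ref{prop:criteria}(a) is true.

\begin{cor} \label{cor:pnil}
Suppose that, for every almost simple group $X$ attached to $G$, the
quotient of $X$ by its socle is $p$-nilpotent and the conjecture holds
for $O^p(X)$. Then the conjecture holds for $G$.
\end{cor}

\begin{proof}
Combine the theorem with Proposition \ref{prop:criteria}(a).
\end{proof}

Up to this point we have not used the classification of finite simple
groups. With it, the first hypothesis of Corollary \ref{cor:pnil} is
usually automatic. Say that a simple group is \emph{$p$-exceptional} in
the following cases.
\begin{enumerate}
\item $p=2$, and the group is $P\Omega_8^+(q)$ with $q$ odd.
\item $p$ is odd, and the group is $PSL_n(q)$ with $p\mid(n,q-1)$, or
$PSU_n(q)$ with $p\mid(n,q+1)$.
\item $p=3$, and the group is $P\Omega_8^+(q)$, or $E_6(q)$ with
$3\mid q-1$, or ${}^2E_6(q)$ with $3\mid q+1$.
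\end{enumerate}

\begin{cor} \label{cor:cfsg}
Suppose that the conjecture fails for $G$. Then there is a component $K$
of $G/O_{p'}(G)$ such that, with $L=K/Z(K)$, either $L$ is
$p$-exceptional, or the conjecture fails for an almost simple group in
which $L$ is the socle and has index prime to $p$.
\end{cor}

\begin{proof}
By Corollary \ref{cor:pnil}, it is enough to check that $\Out(L)$ is
$p$-nilpotent when $L$ is not $p$-exceptional. For the alternating and
sporadic groups and the Tits group, $\Out(L)$ is abelian. For a group of
Lie type, $\Out(L)=D\rtimes F$, where $D$ is the group of outer diagonal
automorphisms and $F$ is generated by the field and graph automorphisms
\cite[Theorem 2.5.12]{GLS}. The group $F$ is abelian, except in type
$D_4$, where it is the product of a cyclic group and $S_3$. If $p$ is
odd, then our assumption implies that $p\nmid|D|$ and that $F$ is
$p$-nilpotent. If $p=2$, then $F$ is $2$-nilpotent. The Sylow
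$2$-subgroup of the abelian group $D$ is cyclic or a four-group. The
elements of odd order in $F$ centralize it unless $L=P\Omega_8^+(q)$
with $q$ odd. So in every case $\Out(L)$ is $p$-nilpotent.
\end{proof}

\section{Duality and periodic simple modules} \label{sec:duality}
A counterexample to the conjecture can have no point in its variety at
which Proposition \ref{prop:nilpotent} applies. The smallest such
variety is a single line. In this section we use Tate duality to exclude
some of these lines.

Recall that the cup product and the trace give a perfect pairing
\[
\wExt^0_{kG}(M,M)\otimes\wExt^{-1}_{kG}(M,M)\longrightarrow
\wHH^{-1}(G,k)\cong k
\]
(see \cite[XII.6]{CE}). For a subgroup $E$ of order divisible by $p$,
the transfer $\wHH^{-1}(E,k)\to\wHH^{-1}(G,k)$ is an isomorphism. So by
the projection formula, the transfer $\Tr_E^G$ in degree $0$ is dual to
the restriction $\res_E$ in degree $-1$.

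\begin{prop} \label{prop:transfer}
Let $E$ be a subgroup of order $p$ that is a direct factor of $C_G(E)$.
Suppose that $M$ is an indecomposable $kG$-module whose support variety
is the image of $V_E$. Then the transfer
$\Tr_E^G:\wExt^0_{kE}(M,M)\to\wExt^0_{kG}(M,M)$ is not zero.
\end{prop}

\begin{proof}
The module $M$ is periodic, because its variety is a line. Choose a
positive multiple $n$ of $p-1$ with $\Omega^{2n}(M)\cong M$. By duality
and periodicity, it is enough to find an element of
$\Ext^{2n-1}_{kG}(M,M)$ whose restriction to $E$ is not zero.

Write $C=C_G(E)=E\times C'$. Since $\Aut(E)$ is a $p'$-group, we can
write $kE=k[u]/(u^p)$ in such a way that the automorphism $z\mapsto z^a$
of $E$ takes $u$ to $au$. For a $kC$-module $M'$, let
$\delta(M')\in\Ext^1_{kC}(M',M')$ be the class of
\[
0\longrightarrow M'\longrightarrow
M'\otimes k[\varepsilon]/(\varepsilon^2)\longrightarrow M'
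\longrightarrow 0,
\]
where $u$ acts on the middle term as $u+\varepsilon$, and $C'$ acts on
the first factor. This is a module because $(u+\varepsilon)^p=0$. The
construction commutes with direct sums. Let $\zeta\in\HHH^2(C,k)$ be the
inflation of a nonzero element of $\HHH^2(E,k)$, and put
\[
\beta=\res_E\bigl(\zeta^{n-1}\delta(M)\bigr)\in\Ext^{2n-1}_{kE}(M,M).
\]

The restriction of $M$ to $E$ has a summand $k[u]/(u^i)$ with $0<i<p$. A
splitting of the sequence for that summand would express its identity
map as a commutator $[u,f]$. This is impossible, as the identity has
trace $i\neq 0$. Since $\zeta$ is invertible in $\wHH^*(E,k)$, it
follows that $\beta\neq 0$. If $g\in N_G(E)$ acts on $E$ by
$z\mapsto z^a$, then it multiplies both $\res_E(\zeta)$ and
$\res_E(\delta(M))$ by $a^{-1}$. Hence it multiplies $\beta$ by
$a^{-n}=1$.

The variety of the restriction of $M$ to $C$ is a finite union of lines.
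By \cite{C}, this restriction is a direct sum $M_1\oplus M_2$, where the
variety of $M_1$ is the image of $V_E$ and $M_2$ is projective on
restriction to $E$. Let $\alpha=\zeta^{n-1}\delta(M_1)$, regarded as an
element of $\Ext^{2n-1}_{kC}(M,M)$. Then $\res_E(\alpha)=\beta$. The
Mackey formula gives
\[
\res_E\Tr_C^G(\alpha)=\sum_{EgC}
\Tr_{E\cap gCg^{-1}}^E\res_{E\cap gCg^{-1}}(g\alpha).
\]
If $g\notin N_G(E)$, then $gM_1$ is projective on restriction to
$E\cap gCg^{-1}$, because its variety comes from the central subgroup
$gEg^{-1}\neq E$. So the term indexed by $g$ is zero. The remaining
terms add up to $|N_G(E):C|\,\beta$, which is not zero.
\end{proof}

\begin{thm} \label{thm:elementary}
Suppose that the Sylow $p$-subgroups of $G$ are elementary abelian, and
that $C_G(E)$ is $p$-nilpotent for every subgroup $E$ of order $p^2$.
Then the conjecture holds for $G$.
\end{thm}

\begin{proof}
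We may assume that $p$ divides $|G|$. Let $S$ be a simple
$B_0(G)$-module. It is not projective. If $\CV(S)$ has a point $x$ with
$|E(x)|\geq p^2$, then $G_x$ is $p$-nilpotent and Proposition
\ref{prop:nilpotent} applies. Otherwise the support variety of $S$ is a
finite union of lines that come from subgroups of order $p$. By the
connectedness theorem \cite{C}, it is the image of $V_E$ for a single
subgroup $E$ of order $p$. By Gasch\"utz's theorem, $E$ is a direct
factor of $C_G(E)$.

Since $\End_{kG}(S)=k$, Proposition \ref{prop:transfer} shows that the
identity of $S$ is a transfer from $E$. So $E$ is a vertex of $S$.
Kn\"orr's theorem \cite{K} says that a vertex of a simple module
contains its own centralizer in some defect group of the block. Here the
defect groups are abelian Sylow subgroups, and so $E$ is a Sylow
$p$-subgroup. Then $C_G(E)$ is $p$-nilpotent, and Proposition
\ref{prop:nilpotent} applies again.
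\end{proof}

\section{Examples}
In this section $p=2$. We check that three families of almost simple
groups are controlled, and then apply the main theorem. In each case $L$
is simple and $L\leq X\leq\Aut(L)$.

\subsection{The groups $SL_2(2^n)$} \label{ex:sl2}
Let $L=SL_2(q)$ with $q=2^n\geq 4$, and identify a Sylow $2$-subgroup
$P$ with the additive group of $\bF_q$. Let $M_0,\dots,M_{n-1}$ be the
Frobenius twists of the natural module. The simple modules in the
principal block are the tensor products $U=\bigotimes_{i\in I}M_i$,
where $I$ is a proper subset of $\{0,\dots,n-1\}$.

On restriction to $P$, the module $M_i$ is the extension of $k$ by $k$
whose class in $\HHH^1(P,k)$ is the homomorphism $a\mapsto a^{2^i}$. Its
variety is the hyperplane in $V_P$ defined by this class. The $n$
classes are linearly independent. So if $j\notin I$, the hyperplanes
with $i\neq j$ meet in a line, and the nonzero points of the line lie in
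$\CV(U)$. The line is stable under the diagonal torus, which acts
irreducibly on $P$. Hence $E(x)=P$ for every nonzero point $x$ of the
line, and $X_x=C_X(P)=P$. By Proposition \ref{prop:criteria}(b), $X$ is
controlled.

\subsection{The other groups with abelian Sylow $2$-subgroups}
\label{ex:abelian}
By Walter's theorem \cite{W} and the identification of the groups of Ree
type, the remaining nonabelian simple groups with abelian Sylow
$2$-subgroups are $PSL_2(q)$ with $q\equiv\pm 3\pmod 8$, the Janko group
$J_1$, and the Ree groups ${}^2G_2(q)$. In each case $\Out(L)$ is
abelian, and $Y=O^2(X)$ has an elementary abelian Sylow $2$-subgroup $P$
of order $4$ or $8$. Let $E\leq P$ have order $4$. An automorphism of
$P$ of odd order that centralizes $E$ is trivial. So $C_Y(E)$ is
$2$-nilpotent by Burnside's theorem. By Theorem \ref{thm:elementary} and
Proposition \ref{prop:criteria}(a), $X$ is controlled. Note that in
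$J_1$ and the Ree groups the centralizer of an involution is not
$2$-nilpotent, so Proposition \ref{prop:nilpotent} does not apply at
every point.

\subsection{Dihedral Sylow $2$-subgroups} \label{ex:dihedral}
If $L$ has dihedral Sylow $2$-subgroups, then $L$ is $A_7$ or $PSL_2(q)$
with $q$ odd \cite{GW}. Again $\Out(L)$ is abelian, and $Y=O^2(X)$ has
dihedral Sylow $2$-subgroups. Let $z$ be an involution in $Y$. The only
$2$-subgroups of $C_Y(z)$ that have nontrivial automorphisms of odd
order are four-groups, and each of these contains $z$. So $C_Y(z)$ is
$2$-nilpotent by Frobenius' theorem. By Propositions
\ref{prop:nilpotent} and \ref{prop:criteria}(a), $X$ is controlled.

\begin{thm}
Let $p=2$. Suppose that, for every component $K$ of $G/O_{2'}(G)$, the
group $K/Z(K)$ has abelian or dihedral Sylow $2$-subgroups. Then every
simple module in the principal block of $kG$ has nonzero cohomology. In
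particular, this holds for every finite group with abelian Sylow
$2$-subgroups.
\end{thm}

\begin{proof}
By \ref{ex:sl2}, \ref{ex:abelian} and \ref{ex:dihedral}, every almost
simple group attached to $G$ is controlled. Apply Theorem
\ref{thm:main}.
\end{proof}

\end{document}
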